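\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\tl}{\operatorname{tl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\fS}{\mathfrak S}

\title{The coinvariant problem for tuples of matrices\\
and the fibres of the direct sum map}
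\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the Levi factor of a parabolic subgroup $P$ of $G:=\GL_n(\C)$. The
$L$-invariant polynomials on $\mathfrak l$ form a free module over the
$G$-invariant polynomials on $\mathfrak g$, and its space of generators is
the cohomology ring of $G/P$. For $m$-tuples of matrices the corresponding
module is still finite, but it is no longer free. We study its generators.

We first prove that the largest degree of a minimal generator is exactly
$\dim G/P$, for every $L$ and every $m\geq 1$. The upper bound holds for the
invariants of an arbitrary quiver.

We then determine the space of generators completely when $L$ has two blocks,
of sizes $p$ and $q$. By means of an identity of Cayley--Capelli type, we show
that a commutative algebra of invariant differential operators identifies this
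space with the semi-invariants of weight $q$ of $m+1$ matrices of size $p$.
The number of generators in each degree is a sum of Kronecker coefficients.

Finally, for every quiver we compute all scheme-theoretic fibres of the
morphism which sends two semisimple representations to their direct sum.
\end{abstract}

\section{Introduction}

The coinvariant algebra is a meeting point of invariant theory and geometry.
Let $G$ be a connected complex reductive group, and let $L$ be the Levi factor
of a parabolic subgroup $P$. By the work of Borel \cite{Borel} and Chevalley
\cite{Chevalley}, restriction makes $\C[\mathfrak l]^L$ a free module over
$\C[\mathfrak g]^G$, and the quotient by the $G$-invariants of positive degree
is $H^*(G/P,\C)$, with its degrees halved. In particular, the last generator
of this module has degree $\dim G/P$.

It is natural to replace one element of $\mathfrak g$ by several. Vinberg
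\cite{Vinberg} showed that finiteness survives: if $L\subseteq G$ are
reductive groups, then the simultaneous conjugation invariants of $L$ are
finite over those of $G$. Freeness does not survive, since the two rings have
different dimensions. By the \emph{coinvariant problem} we mean the problem of
finding the degrees and the number of the minimal generators of
$\C[\mathfrak l^m]^L$ over $\C[\mathfrak g^m]^G$. Equivalently, one asks for
the structure of the graded algebra
\begin{equation}\label{intro-H}
\C[\mathfrak l^m]^L\big/\big(\C[\mathfrak g^m]^G_+\big).
\end{equation}
When $G=\GL_n$ and $L$ is a maximal torus, \eqref{intro-H} is the diagonal
coinvariant algebra of the symmetric group. Its top degree is well known to be
$\binom n2$, its character for $m=2$ was found by Haiman \cite{Haiman}, and
the case of general $m$ is studied in \cite{Bergeron}. In this case the
matrices in $\mathfrak l$ commute. When $L$ has two or more nonabelian blocks
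of arbitrary size, we are not aware of a sharp degree bound, or of a formula
for the number of generators, for any $m\geq 2$.

In this paper we find the exact degree bound for all Levi subgroups of
$\GL_n$, and we solve the coinvariant problem completely for those with two
blocks. We work with an arbitrary quiver. Tuples of $m$ matrices correspond to
the quiver with one vertex and $m$ loops.

Two obstacles stand in the way of the classical arguments. The first is that
noncommuting matrices have no joint eigenvalues, so one cannot split off one
eigenvalue at a time. The second is that the rings involved are themselves
poorly understood. The invariants of $n\times n$ matrices are generated by
traces of words \cite{Procesi}, \cite{Razmyslov}, but the length of the words
that are needed is unknown. It is at most $n^2$ by Razmyslov
\cite{Razmyslov}, a bound recently lowered by an additive constant
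\cite{Goel}, while Kuzmin \cite{Kuzmin} conjectured that $n(n+1)/2$ is the
right value. Any answer to the coinvariant problem must imply a bound of this
kind (see Remark \ref{rmk-Raz}).

Our first main result is Theorem \ref{thm-degree}. For
$L=\GL_{n_1}\times\cdots\times\GL_{n_r}$ and any $m\geq 1$, it says that
minimal generators occur precisely in the degrees
\[
0,\,1,\,\ldots,\,\sum_{i<j}n_in_j=\dim G/P .
\]
Thus passing from one matrix to many creates new generators, but no new
degrees.

Our second main result, Theorem \ref{thm-Capelli}, concerns
$L=\GL_p\times\GL_q$. Let $Z,X_1,\ldots,X_m$ be generic $p\times p$ matrices,
and let $\partial$ be the transposed matrix of partial derivatives in $Z$. We
prove that the map
\[
u(X_1,\ldots,X_m)\ \mapsto\ u(X_1\partial,\ldots,X_m\partial)\det(Z)^q
\]
identifies \eqref{intro-H} with the space of
$\mathrm{SL}_p\times\mathrm{SL}_p$-invariants of $(Z,X_1,\ldots,X_m)$ of
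degree $pq$. The Hilbert series is given in Theorem \ref{thm-loops}. For
$m=1$ one recovers the Schubert decomposition of the cohomology of a
Grassmannian. For $m>1$ each Schubert class $\lambda$ is replaced by a space
whose character is the Kronecker square of the Schur function $s_\lambda$.

Our third main result is Theorem \ref{thm-fibres}. The algebra
\eqref{intro-H} is the coordinate ring of one fibre of the direct sum map
between moduli spaces of semisimple representations. We describe all of the
other fibres as well. Their lengths are sums of dimensions of spaces of
semi-invariants. This should be compared with the theorem of Derksen,
Schofield and Weyman \cite{DSW}, in which such a dimension counts the
subrepresentations of a general representation. In our setting a space of
semi-invariants measures the thickness of a single point.

Some questions remain open. We do not improve the bounds on the generators of
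the rings of invariants themselves. For three or more blocks we obtain the
degrees of the generators, but not their number, which includes the dimension
of the diagonal coinvariants as a special case. For symplectic and odd
orthogonal groups we locate the top degree only within an explicit interval.

The paper is arranged as follows. Section \ref{sec-not} fixes notation.
Section \ref{sec-blocks} decomposes the algebra of formal traces into pieces
indexed by partitions. The degree bound is proved in Section
\ref{sec-degree}, and the model by differential operators is constructed in
Section \ref{sec-Capelli}. Section \ref{sec-fibres} treats the fibres of the
direct sum map. The other classical groups are discussed in Appendix
\ref{app}.

Let us indicate how the proofs go, and which parts of them are inherited. The
starting point is the description of the relations among traces by Young
diagrams, due to Procesi and Razmyslov. Razmyslov's proof of the bound $n^2$
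combines it with the sign automorphism of the group algebra of the symmetric
group, which transposes the diagrams. He applies this automorphism modulo all
products of traces. We use the same automorphism, but we keep the products.
The observation that makes this possible is that in \eqref{intro-H} the traces
of the second block are the negatives of the traces of the first, and negating
every trace is exactly the sign twist. One block then bounds the number of
rows of a diagram, and the other bounds the number of columns. No information
is lost, and for this reason the resulting bound is sharp. The passage to
semi-invariants rests on a computation of eigenvalues: applying the operators
$u(X\partial)$ to $\det(Z)^q$ multiplies each piece by a product of shifted
contents, which vanishes exactly when the diagram has more than $q$ columns.

\section{Notation}\label{sec-not}

The base field is $\C$, and $\N:=\{0,1,2,\ldots\}$. Let $Q$ be a finite quiver
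with vertex set $I$. Loops and multiple arrows are allowed. The head and the
tail of an arrow $a$ are denoted by $\hd a$ and $\tl a$. For $\alpha\in\N^I$
set
\[
\Rep(\alpha):=\bigoplus_a\Mat_{\alpha_{\hd a}\times\alpha_{\tl a}},\qquad
G_\alpha:=\prod_{v\in I}\GL_{\alpha_v},\qquad
R_\alpha:=\C[\Rep(\alpha)]^{G_\alpha},
\]
where $g\in G_\alpha$ acts by $X_a\mapsto g_{\hd a}X_ag_{\tl a}^{-1}$. We
grade $\C[\Rep(\alpha)]$ by $\N^I$, giving the entries of $X_a$ the degree of
the unit vector at $\hd a$. The total degree of an element of degree $d$ is
$|d|:=\sum_vd_v$. The ideal of $R_\alpha$ spanned by the homogeneous elements
of nonzero degree is $R_\alpha^+$.

A \emph{closed path} is a word $w=a_1\cdots a_k$ in the arrows, with
$k\geq 1$, such that $\tl a_i=\hd a_{i+1}$ for all $i$ modulo $k$. We write
$X_w:=X_{a_1}\cdots X_{a_k}$. Let $F$ be the polynomial ring in variables
$T_w$, one for each closed path up to rotation. The $v$-component of the
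degree of $T_w$ is the number of letters of $w$ with head $v$. By the theorem
of Le Bruyn and Procesi \cite{LBP}, the graded homomorphism
\begin{equation}\label{eq-ev}
\ev_\alpha:F\to R_\alpha\ ,\qquad T_w\mapsto\tr X_w,
\end{equation}
is surjective. Set $K_\alpha:=\ker(\ev_\alpha)$. Let $\omega$ be the
automorphism of $F$ with $\omega(T_w)=-T_w$ for all $w$.

For $d\in\N^I$ set $\fS_d:=\prod_v\fS_{d_v}$, a product of symmetric groups.
Its irreducible representations are indexed by the families
$\lambda=(\lambda^v)_{v\in I}$, where $\lambda^v$ is a partition of $d_v$. We
write $\lambda\vdash d$, and we denote the corresponding central idempotent of
$\C[\fS_d]$ by $e_\lambda$. The number of rows of $\lambda^v$ is
$\ell(\lambda^v)$, and $\lambda'$ is the family of transposed partitions. We
write
\[
\lambda\subseteq\alpha\times\beta\quad\text{if}\quad
\ell(\lambda^v)\leq\alpha_v\ \text{ and }\ \lambda^v_1\leq\beta_v\
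\text{ for every }v\in I.
\]

Let $\cyc(\pi)$ be the number of cycles of a permutation $\pi$. For
$\pi\in\fS_d$ put $\alpha^{\cyc(\pi)}:=\prod_v\alpha_v^{\cyc(\pi_v)}$, with
$0^0:=1$. We will need the central elements
\[
z^+_\alpha:=\sum_{\pi\in\fS_d}\alpha^{\cyc(\pi)}\pi
\qquad\text{and}\qquad
z^-_\beta:=\sum_{\pi\in\fS_d}\sgn(\pi)\beta^{\cyc(\pi)}\pi .
\]
By the formula of Jucys \cite{Jucys}, they act on the irreducible
representation $\lambda$ by the scalars
\begin{equation}\label{eq-contents}
z^+_\alpha(\lambda)=\prod_{v}\prod_{(i,j)\in\lambda^v}(\alpha_v+j-i),
\qquad
z^-_\beta(\lambda)=\prod_{v}\prod_{(i,j)\in\lambda^v}(\beta_v+i-j),
\end{equation}
where $(i,j)$ is the box in row $i$ and column $j$. The first scalar is zero
if and only if $\ell(\lambda^v)>\alpha_v$ for some $v$. The second is zero if
and only if $\lambda^v_1>\beta_v$ for some $v$.

\section{The algebra $F$ and its subspaces $F_\lambda$}\label{sec-blocks}

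Fix $d\in\N^I$, and set $D:=\{(v,i):v\in I,\ 1\leq i\leq d_v\}$. For $s\in D$
let $v(s)$ be its first coordinate. We regard $\fS_d$ as the group of
permutations of $D$ that preserve the function $v(\cdot)$.

Let $B_d$ be the set of pairs $x=(a,\tau)$, where $\tau$ is any permutation of
$D$ and $a$ is a map from $D$ to the set of arrows, such that
\[
\hd a(s)=v(s)\quad\text{and}\quad\tl a(s)=v(\tau s)\qquad\text{for all }s\in D.
\]
Each cycle $(s,\tau s,\ldots,\tau^{k-1}s)$ of $\tau$ spells a closed path
$a(s)a(\tau s)\cdots a(\tau^{k-1}s)$. Let $T(x)\in F_d$ be the product of the
variables attached to these paths, and extend $T$ linearly to $\C B_d$. The
group $\fS_d\times\fS_d$ acts on $B_d$ by
\[
(\sigma,\pi)\cdot(a,\tau):=(a\circ\sigma^{-1},\,\pi\tau\sigma^{-1}).
\]
Every monomial of $F_d$ is of the form $T(x)$, and $T(x)=T(y)$ if and only if
$x$ is obtained from $y$ by relabelling $D$, that is, $x=(\sigma,\sigma)y$ for
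some $\sigma\in\fS_d$. Hence $T$ identifies $F_d$ with the coinvariants of the
diagonal subgroup on $\C B_d$. If $z\in\C[\fS_d]$ is central, then $(1,z)$
commutes with the diagonal subgroup. Therefore the rule
\[
z\cdot T(x):=T\big((1,z)x\big)
\]
defines an action of the centre of $\C[\fS_d]$ on $F_d$.

\begin{dfn}
For $\lambda\vdash d$ set $F_\lambda:=e_\lambda\cdot F_d$, so that
$F=\bigoplus_\lambda F_\lambda$.
\end{dfn}

Fix $\alpha\in\N^I$. A \emph{colouring} is a function $c$ on $D$ with
$c(s)\in\{1,\ldots,\alpha_{v(s)}\}$. For $x=(a,\tau)\in B_d$ and colourings
$c,c'$, set
\[
\mathsf m(x;c,c'):=\prod_{s\in D}\big(X_{a(s)}\big)_{c(s),\,c'(\tau s)} .
\]
Directly from the definitions we have
\begin{equation}\label{eq-m}
\ev_\alpha T(x)=\sum_c\mathsf m(x;c,c)
\qquad\text{and}\qquad
\mathsf m\big((1,\pi)x;c,c'\big)=\mathsf m(x;c,c'\circ\pi).
\end{equation}

The next lemma is the second fundamental theorem of \cite{Procesi} and
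\cite{Razmyslov}, stated for quivers. We include a proof in the form that we
need.

\begin{lem}\label{lem-kernel}
$K_\alpha$ is the direct sum of those $F_\lambda$ for which
$\ell(\lambda^v)>\alpha_v$ for some $v$.
\end{lem}

\begin{proof}
All of the objects involved are defined over $\mathbb Q$, so we may use real
coefficients.\\

\noindent\textbf{Step 1.} Define a bilinear form on $F_d$ by
\[
\big(T(x),T(y)\big):=\#\{\sigma\in\fS_d\ :\ x=(\sigma,\sigma)y\}.
\]
The monomials are orthogonal and have positive norm, so this form is
nondegenerate. On polynomials in the entries of the $X_a$ we use the Fischer
form $\langle f,f'\rangle:=(f(\partial/\partial X)f')(0)$, which is positive
definite. The Fischer product of two monomials is the number of bijections
between their factors that match equal variables. We claim that
\begin{equation}\label{eq-Wick}
\langle\ev_\alpha u,\ev_\alpha u'\rangle=(u,\,z_\alpha^+\cdot u')
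\qquad\text{for }u,u'\in F_d.
\end{equation}

Take $u=T(x)$ and $u'=T(y)$, with $x=(a,\tau)$ and $y=(b,\rho)$. A bijection
$\sigma:D\to D$ matches the factor $s$ of $\mathsf m(y;c',c')$ with the factor
$\sigma s$ of $\mathsf m(x;c,c)$, for all $s$, exactly when
\[
a\circ\sigma=b,\qquad c\circ\sigma=c',\qquad c\circ\tau\sigma=c'\circ\rho .
\]
Comparing heads and tails in the first condition shows that both $\sigma$ and
$\pi:=\tau\sigma\rho^{-1}\sigma^{-1}$ belong to $\fS_d$. That condition then
reads $x=(1,\pi)(\sigma,\sigma)y$. The second condition determines $c'$, and
the third becomes $c\circ\pi=c$, which has $\alpha^{\cyc(\pi)}$ solutions. So
the left side of \eqref{eq-Wick} is the sum over $\sigma$ of the coefficient
of $x$ in $(1,z_\alpha^+)(\sigma,\sigma)y=(\sigma,\sigma)(1,z_\alpha^+)y$.
This is the right side.\\

\noindent\textbf{Step 2.} By positive definiteness, $\ev_\alpha u'=0$ if and
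only if the left side of \eqref{eq-Wick} vanishes for all $u$. By
nondegeneracy, this means that $z_\alpha^+\cdot u'=0$. The lemma now follows
from \eqref{eq-contents}.
\end{proof}

\begin{lem}\label{lem-omega}
We have $\omega(F_\lambda)=F_{\lambda'}$ for every $\lambda$.
\end{lem}

\begin{proof}
For $x=(a,\tau)$ we have
$\omega T(x)=(-1)^{\cyc(\tau)}T(x)=(-1)^{|d|}\sgn(\tau)T(x)$. Replacing $x$ by
$(1,\pi)x$ multiplies $\sgn(\tau)$ by $\sgn(\pi)$. The automorphism
$\pi\mapsto\sgn(\pi)\pi$ of $\C[\fS_d]$ sends $e_\lambda$ to $e_{\lambda'}$.
Thus $\omega(e_\lambda\cdot u)=e_{\lambda'}\cdot\omega(u)$ for all $u\in F_d$.
\end{proof}

\section{The coinvariant problem for Levi subgroups}\label{sec-degree}

Let $\alpha^1,\ldots,\alpha^r\in\N^I$ and
$\gamma:=\alpha^1+\cdots+\alpha^r$. The group
$G_{\alpha^1}\times\cdots\times G_{\alpha^r}$ is a Levi subgroup of
$G_\gamma$. Restriction to block diagonal representations gives a homomorphism
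\begin{equation}\label{eq-restr}
R_\gamma\to R_{\alpha^1}\otimes\cdots\otimes R_{\alpha^r},
\end{equation}
which sends $\tr X_w$ to the sum of the traces of $X_w$ on the $r$ blocks.

\begin{dfn}
The \emph{coinvariant algebra} $H_{\alpha^1,\ldots,\alpha^r}$ is the quotient
of $R_{\alpha^1}\otimes\cdots\otimes R_{\alpha^r}$ by the ideal generated by
the image of $R_\gamma^+$.
\end{dfn}

By the graded Nakayama lemma, a family of homogeneous elements generates the
target of \eqref{eq-restr} minimally as an $R_\gamma$-module if and only if it
maps to a basis of $H_{\alpha^1,\ldots,\alpha^r}$.

\begin{prp}\label{prp-two}
For $\alpha,\beta\in\N^I$, the homomorphism $F\to H_{\alpha,\beta}$ given by
$u\mapsto\ev_\alpha(u)\otimes 1$ is surjective, and its kernel is
$\bigoplus_{\lambda\not\subseteq\alpha\times\beta}F_\lambda$. In particular,
as graded vector spaces,
\[
H_{\alpha,\beta}\cong\bigoplus_{\lambda\subseteq\alpha\times\beta}F_\lambda .
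\]
\end{prp}

\begin{proof}
By \eqref{eq-ev}, applied to $\alpha$, $\beta$ and $\alpha+\beta$, the algebra
$H_{\alpha,\beta}$ is the quotient of $F\otimes F$ by the ideal generated by
$K_\alpha\otimes 1$, by $1\otimes K_\beta$, and by the elements
$T_w\otimes 1+1\otimes T_w$. The last of these generate the kernel of the
surjection
\[
F\otimes F\to F\ ,\qquad u\otimes u'\mapsto u\,\omega(u').
\]
Consequently $H_{\alpha,\beta}\cong F/\big(K_\alpha+\omega(K_\beta)\big)$. By
Lemmas \ref{lem-kernel} and \ref{lem-omega}, $\omega(K_\beta)$ is the sum of
those $F_\lambda$ for which $\lambda_1^v>\beta_v$ for some $v$. Together with
the description of $K_\alpha$ in Lemma \ref{lem-kernel}, this proves the
proposition.
\end{proof}

We can now prove the degree bound. Set
$\delta_v:=\sum_{i<j}\alpha^i_v\alpha^j_v$. Then $|\delta|$ is the dimension
of the partial flag variety of $G_\gamma$ attached to our Levi subgroup.

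\begin{thm}\label{thm-degree}
\emph{(Degree bound for Levi subgroups.)}
\begin{itemize}
\item[\upshape(i)] The $R_\gamma$-module
$R_{\alpha^1}\otimes\cdots\otimes R_{\alpha^r}$ is generated by homogeneous
elements whose degrees $d$ satisfy $d_v\leq\delta_v$ for all $v\in I$.
\item[\upshape(ii)] If every vertex of $Q$ carries a loop, then each such $d$
is the degree of a minimal generator.
\end{itemize}
\end{thm}

\begin{proof}
(i) We use induction on $r$, the case $r=1$ being trivial. Set
$\beta:=\alpha^2+\cdots+\alpha^r$. The map \eqref{eq-restr} factors as
\[
R_\gamma\to R_{\alpha^1}\otimes R_\beta\to
R_{\alpha^1}\otimes\big(R_{\alpha^2}\otimes\cdots\otimes R_{\alpha^r}\big).
\]
If $\lambda\vdash d$ and $\lambda\subseteq\alpha^1\times\beta$, then
$d_v\leq\alpha^1_v\beta_v$. So by Proposition \ref{prp-two} the second ring is
generated over the first in degrees $d$ with $d_v\leq\alpha_v^1\beta_v$. By
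induction, the third ring is generated over the second in degrees $d$ with
$d_v\leq\delta_v-\alpha_v^1\beta_v$. Products of these generators generate the
third ring over the first.

(ii) Choose one loop at each vertex, and let $Q^\circ$ be the subquiver formed
by these loops. Setting all other $X_a$ equal to zero maps
$H_{\alpha^1,\ldots,\alpha^r}$ onto the coinvariant algebra of $Q^\circ$. The
latter is a tensor product, over $v\in I$, of classical coinvariant algebras
for one matrix. The Hilbert series of the factor at $v$ is the Gaussian
multinomial coefficient
\[
\prod_{k=1}^{\gamma_v}(1-t^k)\Big/
\prod_{i=1}^r\prod_{k=1}^{\alpha_v^i}(1-t^k),
\]
in which each of $1,t,\ldots,t^{\delta_v}$ has a positive coefficient.
\end{proof}

The rings $R_\alpha$ are universal, so the bound specializes to arbitrary
representations. We record the case of two blocks.

\begin{cor}
Let $\Gamma$ be a monoid with a finite generating set, let $A$ be a
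commutative $\C$-algebra, and let $\rho_1$ and $\rho_2$ be matrix
representations of $\Gamma$ over $A$, of dimensions $p$ and $q$. Let
$A_0\subseteq A_1\subseteq A$ be the subalgebras generated, respectively, by
the character of $\rho_1\oplus\rho_2$ and by the characters of $\rho_1$ and
$\rho_2$. Then $A_1$ is spanned over $A_0$ by the products
$\tr\rho_1(w_1)\cdots\tr\rho_1(w_k)$, where $k\geq 0$ and the $w_i$ are words
in the generators of total length at most $pq$.
\end{cor}

\begin{proof}
Take one loop for each generator. Evaluation at $(\rho_1,\rho_2)$ maps
$R_p\otimes R_q$ onto $A_1$, and maps the image of $R_{p+q}$ onto $A_0$. Now
apply Proposition \ref{prp-two}.
\end{proof}

\begin{rmk}\label{rmk-Raz}
Let $F^+$ be the ideal generated by the $T_w$. Since $\omega$ acts by $-1$ on
$F^+/(F^+)^2$, we have $\omega(K_\alpha)\subseteq K_\alpha+(F^+)^2$. Hence
$R_\alpha/(R_\alpha^+)^2$ is a quotient of $H_{\alpha,\alpha}$. For two blocks
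of size $n$, Theorem \ref{thm-degree} therefore contains Razmyslov's bound
$n^2$ on the generators of the invariants of $n\times n$ matrices.
\end{rmk}

\section{The operators $\mathcal D(u)$ and powers of the determinant}
\label{sec-Capelli}

Fix $\alpha,\beta\in\N^I$. For each vertex $v$ let $Z_v$ be a new generic
$\alpha_v\times\alpha_v$ matrix, and let $\partial_v$ be the matrix with
entries $(\partial_v)_{ij}:=\partial/\partial(Z_v)_{ji}$. Let
$\mathcal S_{\alpha,\beta}$ be the space of polynomials $\Phi(Z,X)$ such that
\begin{equation}\label{eq-SI}
\Phi\big((g_vZ_vk_v)_v,\,(g_{\hd a}X_ak_{\tl a})_a\big)
=\prod_v\det(g_vk_v)^{\beta_v}\,\Phi(Z,X)
\qquad\text{for all }g,k\in G_\alpha .
\end{equation}
This is a weight space of semi-invariants of a bipartite quiver with two
copies of $I$ as its vertex set. It contains
\[
\Delta_\beta(Z):=\prod_v\det(Z_v)^{\beta_v}.
\]

The entries of the matrices $X_a\partial_{\tl a}$ commute with each other.
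Hence there is an algebra homomorphism from $R_\alpha$ to the algebra of
differential operators, given by
\[
\mathcal D(u):=u\big((X_a\partial_{\tl a})_a\big).
\]
Under the change of variables in \eqref{eq-SI}, the matrix $\partial_v$
becomes $k_v^{-1}\partial_vg_v^{-1}$, so $X_a\partial_{\tl a}$ becomes
$g_{\hd a}X_a\partial_{\tl a}g_{\tl a}^{-1}$. It follows that $\mathcal D(u)$
is invariant under $G_\alpha\times G_\alpha$. In particular, $\mathcal D$
makes $\mathcal S_{\alpha,\beta}$ an $R_\alpha$-module.

Let $\res(\Phi)$ be the polynomial in $X$ obtained from $\Phi$ by setting
every $Z_v$ equal to the identity matrix. The following lemma is a version,
for several matrices, of the Cayley identity for the derivatives of a power of
the determinant. See \cite{CSS} for the classical identity and its relation to
the Capelli identity.

\begin{lem}\label{lem-Cayley}
For every $u\in F_\lambda$ we have
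\[
\res\big(\mathcal D(\ev_\alpha u)\Delta_\beta\big)
=z^-_\beta(\lambda)\,\ev_\alpha u .
\]
\end{lem}

\begin{proof}
\textbf{Step 1.} Expanding $\det(1+Y)^b=\exp(b\tr\log(1+Y))$ by the
exponential formula, we find that its homogeneous term of degree $k$ is
\[
\frac1{k!}\sum_{\pi\in\fS_k}\sgn(\pi)\,b^{\cyc(\pi)}
\prod_{\text{cycles }\kappa\text{ of }\pi}\tr\big(Y^{|\kappa|}\big).
\]
By polarization, the $k$-th derivative of $\det^b$ at the identity, in the
directions $Y_1,\ldots,Y_k$, is
\[
\sum_{\pi\in\fS_k}\sgn(\pi)\,b^{\cyc(\pi)}
\prod_{\text{cycles }(s,\pi s,\ldots)}\tr(Y_sY_{\pi s}\cdots).
\]
We apply this at each vertex, taking for $Y_s$ the matrix unit in position
$(c(s),c'(s))$, where $c,c'$ are colourings. The product of traces is $1$ if
$c'=c\circ\pi$ and $0$ otherwise. Thus
\begin{equation}\label{eq-deriv}
\res\Big(\prod_{s\in D}(\partial_{v(s)})_{c'(s),c(s)}\,\Delta_\beta\Big)
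=\sum_{\pi\in\fS_d\,:\ c'=c\circ\pi}\sgn(\pi)\beta^{\cyc(\pi)} .
\end{equation}

\noindent\textbf{Step 2.} Let $x\in B_d$. Writing out the matrix products
$X_a\partial_{\tl a}$ in the first formula of \eqref{eq-m} gives
\[
\mathcal D(\ev_\alpha T(x))
=\sum_{c,c'}\mathsf m(x;c,c')\prod_{s\in D}(\partial_{v(s)})_{c'(s),c(s)} .
\]
From \eqref{eq-deriv} and \eqref{eq-m} we obtain
\[
\res\big(\mathcal D(\ev_\alpha T(x))\Delta_\beta\big)
=\sum_{\pi\in\fS_d}\sgn(\pi)\beta^{\cyc(\pi)}\sum_c\mathsf m(x;c,c\circ\pi)
=\ev_\alpha\big(z_\beta^-\cdot T(x)\big).
\]
The lemma follows by linearity.
\end{proof}

\begin{thm}\label{thm-Capelli}
The $R_\alpha$-module $\mathcal S_{\alpha,\beta}$ is generated by
$\Delta_\beta$, and the annihilator of $\Delta_\beta$ is the kernel of the
surjection $R_\alpha\to H_{\alpha,\beta}$. Hence
$u\mapsto\mathcal D(u)\Delta_\beta$ induces an isomorphism of
$R_\alpha$-modules
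\[
H_{\alpha,\beta}\xrightarrow{\ \sim\ }\mathcal S_{\alpha,\beta},
\]
which preserves the degree in each $X_a$.
\end{thm}

\begin{proof}
\textbf{Step 1.} Let $\Phi\in\mathcal S_{\alpha,\beta}$. If the $Z_v$ are
invertible, then \eqref{eq-SI} gives
\[
\Phi(Z,X)=\Delta_\beta(Z)\,\res(\Phi)\big((X_aZ_{\tl a}^{-1})_a\big).
\]
So $\res$ is injective on $\mathcal S_{\alpha,\beta}$. Taking $k=g^{-1}$ in
\eqref{eq-SI} shows that $\res(\Phi)\in R_\alpha$.

By Lemma \ref{lem-kernel}, $R_\alpha$ is the direct sum of the spaces
$\ev_\alpha(F_\lambda)$ with $\ell(\lambda^v)\leq\alpha_v$ for all $v$. By
Lemma \ref{lem-Cayley}, the map $u\mapsto\res(\mathcal D(u)\Delta_\beta)$ acts
on each summand by the scalar $z_\beta^-(\lambda)$, which is nonzero exactly
when $\lambda\subseteq\alpha\times\beta$. In view of Proposition
\ref{prp-two}, this proves the statement about the annihilator. It also shows
that
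\[
\res\big(\mathcal D(R_\alpha)\Delta_\beta\big)
=\bigoplus_{\lambda\subseteq\alpha\times\beta}\ev_\alpha(F_\lambda).
\]
It remains to prove that $\res(\mathcal S_{\alpha,\beta})$ is contained in the
right side.\\

\noindent\textbf{Step 2.} Let $G_\alpha$ act on $\C[\Rep(\alpha)]$ by one-sided
multiplication, that is,
\[
(k\star f)(X):=f\big((X_ak_{\tl a})_a\big).
\]
The span of the colourings is the $G_\alpha$-module
$\bigotimes_v(\C^{\alpha_v})^{\otimes d_v}$, and for fixed $x$ and $c$ the
linear map $c'\mapsto\mathsf m(x;c,c')$ is equivariant for the action $\star$.
By \eqref{eq-m}, applying $(1,e_\lambda)$ to $x$ has the same effect on
$\mathsf m(x;c,c')$ as applying $e_\lambda$ to $c'$. Here we use that
$e_\lambda$ is fixed by $\pi\mapsto\pi^{-1}$. Schur--Weyl duality now shows
that $\ev_\alpha(F_\lambda)$ lies in the $\star$-isotypic component of highest
weight $\lambda$.\\

\noindent\textbf{Step 3.} Let $\Phi\in\mathcal S_{\alpha,\beta}$, and write
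$f:=\res(\Phi)=\sum_\lambda f_\lambda$ with
$f_\lambda\in\ev_\alpha(F_\lambda)$. Let $M$ be the span of
$G_\alpha\star f$. Fix $v$ with $\alpha_v>0$. By \eqref{eq-SI}, $\Phi$ is
homogeneous of degree $\beta_v$ in the first columns of $Z_v$ and of the $X_a$
with $\tl a=v$, taken together. Moreover
\[
(k\star f)(X)=\Delta_\beta(k)\,\Phi(k^{-1},X).
\]
Therefore every element of $M$ has degree at most $\beta_v$ in the first
columns of these $X_a$.

Suppose that $f_\lambda\neq 0$. By Step 2, $M$ contains a nonzero vector of
weight $\lambda$, and the degree of such a vector in these columns is
$\lambda_1^v$. Thus $\lambda_1^v\leq\beta_v$. If $\alpha_v=0$, then
$\lambda^v$ is empty. Hence $\lambda\subseteq\alpha\times\beta$.
\end{proof}

\begin{rmk}
Exchanging the two blocks gives $H_{\alpha,\beta}\cong H_{\beta,\alpha}$, and
so $\mathcal S_{\alpha,\beta}\cong\mathcal S_{\beta,\alpha}$. On the level of
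dimensions, this is an instance of the reciprocity of Derksen and Weyman
\cite{DW}.
\end{rmk}

We now specialize to the quiver with one vertex and $m$ loops. Dimension
vectors are then integers, and $\GL_m$ acts on all of our algebras by linear
substitutions of $X_1,\ldots,X_m$. Let $g(\lambda,\mu,\nu)$ denote the
Kronecker coefficient, and let $s_\nu$ denote the Schur polynomial.

\begin{thm}\label{thm-loops}
Let $p,q,m\geq 1$.
\begin{itemize}
\item[\upshape(i)] The Hilbert series of $H_{p,q}$, graded by the degrees in
$X_1,\ldots,X_m$, is
\[
\sum_{\lambda\subseteq p\times q}\ \sum_{\nu\vdash|\lambda|}
g(\lambda,\lambda,\nu)\,s_\nu(t_1,\ldots,t_m).
\]
\item[\upshape(ii)] The minimal number of generators of $R_p\otimes R_q$ over
$R_{p+q}$ is the dimension of the space of
$\mathrm{SL}_p\times\mathrm{SL}_p$-invariants of degree $pq$ of $m+1$ matrices
of size $p$. The generators of the top degree $pq$ are counted by the same
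space for $m$ matrices.
\item[\upshape(iii)] If $m\geq\min(p,q)^2$, then the socle of $H_{p,q}$ is its
component of degree $pq$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Here $\C B_d=(\C^m)^{\otimes d}\otimes\C[\fS_d]$, and the diagonal
subgroup acts on the second factor by conjugation. If $V_\lambda$ is the
irreducible $\fS_d$-module of type $\lambda$, we get
\[
F_\lambda\cong\big((\C^m)^{\otimes d}\otimes V_\lambda\otimes
V_\lambda\big)_{\fS_d}.
\]
By Schur--Weyl duality, the character of this space is
$\sum_\nu g(\lambda,\lambda,\nu)s_\nu$. Now use Proposition \ref{prp-two}.

(ii) The space in question is $\mathcal S_{p,q}$, and its elements of degree
$pq$ in $X$ are those which do not involve $Z$. So both claims follow from
Theorem \ref{thm-Capelli}.

(iii) We may assume that $p\leq q$. Let $\Phi\in\mathcal S_{p,q}$ correspond
to an element of the socle. The operator $\mathcal D(\tr X_a)$ is the
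derivative with respect to $Z$ in the direction $X_a$, and it kills $\Phi$ for
every $a$. Since $m\geq p^2$, a general tuple $(X_1,\ldots,X_m)$ spans
$\Mat_{p\times p}$. Hence $\Phi$ does not involve $Z$, and so it has degree
$pq$ in $X$. The reverse inclusion is clear.
\end{proof}

For example, when $p=q=m=2$ the numbers of generators in degrees $0,\ldots,4$
are $1,2,6,6,6$, whereas for one matrix they are $1,1,2,1,1$. The total $21$
is the dimension of the space of quadratic polynomials in the six coefficients
of the ternary form $\det(zZ+x_1X_1+x_2X_2)$, in agreement with (ii).

\section{Relation with the fibres of the direct sum map}\label{sec-fibres}

We return to an arbitrary quiver $Q$. By \cite{LBP}, the closed points of
$\Spec R_\alpha$ are the isomorphism classes of semisimple representations of
dimension $\alpha$. The homomorphism \eqref{eq-restr} defines the direct sum
morphism
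\[
\oplus:\Spec R_\alpha\times\Spec R_\beta\to\Spec R_{\alpha+\beta}.
\]
It is finite by Theorem \ref{thm-degree}, and its fibre over the origin is
$\Spec H_{\alpha,\beta}$.

Let $S_1,\ldots,S_k$ be pairwise non-isomorphic simple representations of $Q$.
For $e\in\N^k$ set $M(e):=\bigoplus_iS_i\otimes\C^{e_i}$. Following
\cite{LBP}, the \emph{local quiver} $\widetilde Q$ has vertices $1,\ldots,k$,
and $\dim\mathrm{Ext}^1(S_j,S_i)$ arrows from $j$ to $i$. We use a tilde for
the objects of the previous sections when they are formed for $\widetilde Q$.

\begin{thm}\label{thm-fibres}
Suppose that $M(e)$ has dimension vector $\alpha+\beta$. The scheme-theoretic
fibre of $\oplus$ over $M(e)$ is isomorphic to
\[
\coprod_{e',e''}\Spec\widetilde H_{e',e''},
\]
where the union is over all decompositions $e=e'+e''$ in $\N^k$ such that
$M(e')$ has dimension vector $\alpha$. In particular, the length of the fibre
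is $\sum_{e',e''}\dim\widetilde{\mathcal S}_{e',e''}$.
\end{thm}

\begin{proof}
The closed points of the fibre are the pairs $(M(e'),M(e''))$ with $e',e''$ as
in the statement. We have to compute the local ring at each of them.\\

\noindent\textbf{Step 1.} The space $\mathrm{Ext}^1(S_j,S_i)$ is the cokernel
of the map
\[
\bigoplus_v\Hom(S_{j,v},S_{i,v})\to
\bigoplus_a\Hom(S_{j,\tl a},S_{i,\hd a})\ ,\qquad
\varphi\mapsto(\varphi_{\hd a}S_{j,a}-S_{i,a}\varphi_{\tl a})_a .
\]
Choose, once and for all, a complement $N_{ij}$ to its image. Let $f\in\N^k$,
and let $\gamma$ be the dimension vector of $M(f)$. The orbit of $M(f)$ in
$\Rep(\gamma)$ is closed, and its stabilizer is $\widetilde G_f$. The space
\[
\widetilde{\Rep}(f)=\bigoplus_{i,j}N_{ij}\otimes\Mat_{f_i\times f_j}
\]
is a $\widetilde G_f$-stable complement to the tangent space of this orbit. By
Luna's slice theorem \cite{Luna}, the map $Y\mapsto M(f)+Y$ induces a morphism
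\[
\phi_f:\Spec\widetilde R_f\to\Spec R_\gamma
\]
which sends the origin to $M(f)$ and is \'etale at the origin.\\

\noindent\textbf{Step 2.} Since the spaces $N_{ij}$ do not depend on $f$, we
have
\[
M(e)+(Y'\oplus Y'')\cong\big(M(e')+Y'\big)\oplus\big(M(e'')+Y''\big).
\]
Thus $\phi_e\circ\oplus=\oplus\circ(\phi_{e'}\times\phi_{e''})$. By Step 1,
both $\phi_e$ and $\phi_{e'}\times\phi_{e''}$ induce isomorphisms of completed
local rings at the origin. The fibres of $\oplus$ are finite schemes, so their
local rings can be computed after completion. It follows that the local ring
of the fibre at $(M(e'),M(e''))$ is the local ring at the origin of
$\widetilde H_{e',e''}$. This algebra is finite dimensional and graded, with
$\C$ in degree zero, so it is already local. The formula for the length
follows from Theorem \ref{thm-Capelli}.
\end{proof}

\begin{cor}
The morphism $\oplus$ is unramified at $(M(e'),M(e''))$ if and only if
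$\widetilde Q$ has no oriented cycle all of whose vertices $i$ satisfy
$e_i'e_i''\neq 0$.
\end{cor}

\begin{proof}
By Theorem \ref{thm-fibres} and Proposition \ref{prp-two}, the morphism is
unramified at this point if and only if $\widetilde F_\lambda=0$ for every
nonempty $\lambda\subseteq e'\times e''$. If there is no cycle of the stated
kind, then $\widetilde F_d=0$ for every nonzero $d$ supported on these
vertices. If there is such a cycle, we may choose it without repeated
vertices. Its degree $d$ then has entries $0$ and $1$, so there is a unique
$\lambda\vdash d$. This $\lambda$ is contained in $e'\times e''$, and
$\widetilde F_\lambda=\widetilde F_d\neq 0$.
\end{proof}

\appendix

\section{The coinvariant problem for $\mathrm{Sp}_{2n}$ and
$\mathrm{SO}_{2n+1}$}\label{app}

Let $G$ be either $\mathrm{Sp}_N$ with $N$ even, or $\mathrm{SO}_N$ with $N$
odd. Set $\epsilon:=1$ in the first case and $\epsilon:=-1$ in the second. Fix
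$m\geq 1$, and write $R(G):=\C[\mathfrak g^m]^G$. By \cite{Procesi}, this ring
is generated by traces of words in the defining representation. A Levi
subgroup of $G$ has the form
\[
L=\GL_{k_1}\times\cdots\times\GL_{k_r}\times G',
\]
where $G'$ is the group of the same type and of size $N-2\sum_ik_i$.

\begin{thm}\label{thm-BC}
The largest degree $b$ of a minimal generator of $\C[\mathfrak l^m]^L$ over
$R(G)$ satisfies
\[
\dim G/P\ \leq\ b\ \leq\ \dim G/P+\sum_{i=1}^r\frac{k_i(k_i-\epsilon)}2 .
\]
\end{thm}

\begin{proof}
The lower bound follows from the case $m=1$, by setting $m-1$ of the matrices
equal to zero. For the upper bound, the induction in the proof of Theorem
\ref{thm-degree}(i) reduces us to $L=\GL_k\times G'$.

An element $(A,B)\in\mathfrak{gl}_k\oplus\mathfrak g'$ acts on the defining
representation of $G$ as $A\oplus B\oplus(-A^{\mathsf T})$. The map
$(A,B)\mapsto\big(A,\,B\oplus(-A^{\mathsf T})\big)$ induces a homomorphism
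\[
R_k\otimes R_{N-k}\to R_k\otimes R(G').
\]
Its image contains $R_k$, and hence the traces of words in the matrices
$-A_a^{\mathsf T}$. It therefore contains the traces of words in the $B_a$, so
the homomorphism is surjective. It carries the image of $R_N$ into the image
of $R(G)$. Theorem \ref{thm-degree} now gives $b\leq k(N-k)$. Since
$\dim G/P=k(N-2k)+k(k+\epsilon)/2$, this is the stated bound.
\end{proof}

\begin{rmk}
We do not know whether $b=\dim G/P$ in Theorem \ref{thm-BC}. The case
$\GL_n\subseteq\mathrm{Sp}_{2n}$, where $\dim G/P=n(n+1)/2$, is of particular
interest. Here the image of $R(G)$ is fixed by the involution
$A_a\mapsto-A_a^{\mathsf T}$ of $R_n$. Hence the $(-1)$-eigenspace of this
involution on $R_n^+/(R_n^+)^2$ is a graded quotient of the coinvariant
algebra. The equality $b=\dim G/P$ would therefore give Kuzmin's conjectured
bound for the generators of $R_n$ in that eigenspace.
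\end{rmk}

\begin{thebibliography}{99}

\bibitem{Bergeron} F.~Bergeron, \emph{Multivariate diagonal coinvariant spaces
for complex reflection groups}, Adv. Math. \textbf{239} (2013), 97--108.

\bibitem{Borel} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es
principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of
Math. \textbf{57} (1953), 115--207.

\bibitem{CSS} S.~Caracciolo, A.~D.~Sokal and A.~Sportiello,
\emph{Algebraic/combinatorial proofs of Cayley-type identities for derivatives
of determinants and pfaffians}, Adv. in Appl. Math. \textbf{50} (2013),
474--594.

\bibitem{Chevalley} C.~Chevalley, \emph{Invariants of finite groups generated
by reflections}, Amer. J. Math. \textbf{77} (1955), 778--782.

\bibitem{DSW} H.~Derksen, A.~Schofield and J.~Weyman, \emph{On the number of
subrepresentations of a general quiver representation}, J. London Math. Soc.
\textbf{76} (2007), 135--147.

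\bibitem{DW} H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and
saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc.
\textbf{13} (2000), 467--479.

\bibitem{Goel} D.~Goel, \emph{Improving Razmyslov's (1974) bound: the
Nagata--Higman index is at most $n^2-2$ for $n\geq 3$}, arXiv:2611.26641.

\bibitem{Haiman} M.~Haiman, \emph{Vanishing theorems and character formulas
for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149}
(2002), 371--407.

\bibitem{Jucys} A.-A.~A.~Jucys, \emph{Symmetric polynomials and the center of
the symmetric group ring}, Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem{Kuzmin} E.~N.~Kuzmin, \emph{On the Nagata--Higman theorem} (in
Russian), in: Mathematical Structures, Computational Mathematics, Mathematical
Modelling, Sofia, 1975, 101--107.

\bibitem{LBP} L.~Le Bruyn and C.~Procesi, \emph{Semisimple representations of
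quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990), 585--598.

\bibitem{Luna} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France,
M\'emoire \textbf{33} (1973), 81--105.

\bibitem{Procesi} C.~Procesi, \emph{The invariant theory of $n\times n$
matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem{Razmyslov} Yu.~P.~Razmyslov, \emph{Trace identities of full matrix
algebras over a field of characteristic zero}, Math. USSR-Izv. \textbf{8}
(1974), 727--760.

\bibitem{Vinberg} E.~B.~Vinberg, \emph{On invariants of a set of matrices},
J. Lie Theory \textbf{6} (1996), 249--269.

\end{thebibliography}

\end{document}
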